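\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage[vlined, ruled]{algorithm2e}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\DontPrintSemicolon
\setlist[enumerate]{nosep, topsep=0.2em, label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\mspan}{span}

\title{A Short Proof of $\ee$-Competitiveness for Random Assignment Matroid Secretary Without Knowing the Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

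\maketitle

\begin{abstract}
In the Random-Assignment Matroid Secretary Problem (RA-MSP), adversarially chosen weights are distributed at random over the elements of a matroid, and a heavy independent set has to be selected online. Santiago, Sergeev, and Zenklusen proved that a constant competitive ratio is achievable without advance knowledge of the matroid, even if the elements outside an initial random sample arrive in adversarial order.

We give a short elementary proof of this theorem, in both arrival models and with the optimal ratio $\ee$. The algorithm is a known greedy rule: select an element unless it is spanned by the earlier selections together with the heavier sampled elements. The analysis uses only the matroid exchange property and the fact that an element that beats a threshold is equally likely to carry any of the weights above it.
\end{abstract}

\section{Introduction}\label{sec:intro}

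In the Matroid Secretary Problem (MSP) of Babaioff, Immorlica, and Kleinberg~\cite{BIK07}, the $n$ elements of a matroid $\M=(N,\I)$ arrive in uniformly random order, each showing a nonnegative weight. An algorithm must select or reject each element on the spot, keeping its selection $I$ independent. It is \emph{$c$-competitive} if $\E[w(I)]\geq \E[w(\OPT)]/c$, where $\OPT$ is a maximum-weight independent set. In \emph{Random-Assignment} MSP (RA-MSP), the adversary fixes only a hidden list $w_1\geq\dots\geq w_n\geq 0$. These weights are matched to the elements by a uniformly random bijection, independently of the arrival order.

Soto~\cite{Sot13} gave a constant-competitive algorithm for RA-MSP, and Oveis Gharan and Vondr\'ak~\cite{OV13} did so for adversarial arrival order. Both algorithms need the whole matroid in advance. Santiago, Sergeev, and Zenklusen~\cite{SSZ23} removed this requirement from Soto's result, with an unoptimized ratio above $10^{23}$. Their theorem extends to \emph{adversarial order with a sample}. There, the algorithm names a probability $p$ and observes, without selecting, a set $S$ that contains each element independently with probability $p$. The other elements then arrive in an order that the adversary may base on $S$. The weight assignment is independent of $S$ and this order.

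The general MSP has since been settled. Singla~\cite{Sin26} found a $4$-competitive algorithm, Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM26} independently found a $64$-competitive one, and Huang~\cite{Hua26} reached the ratio $\ee$; see~\cite{ABH+26} for a joint account. These algorithms do not need the matroid in advance, so they imply the random-order part of the theorem of~\cite{SSZ23}. We prove the whole theorem directly, with a simpler algorithm and the best possible constant.

\begin{theorem}\label{thm:main}
RA-MSP admits an $\ee$-competitive algorithm that knows only $n$ in advance and makes $O(n^2)$ independence queries, all on elements already revealed. The same holds for adversarial order with a sample.
\end{theorem}

The constant is optimal already in rank one: no ratio below $\ee$ is possible for i.i.d.\ weights from an unknown distribution~\cite{CDFS19}, and such weights are randomly assigned once we condition on their multiset. To our knowledge, the ratio $\ee$ is new for adversarial order with a sample.

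\paragraph{Organization of the Paper}
Section~\ref{sec:greedy} states the algorithm and compares it with earlier approaches. Section~\ref{sec:outline} derives Theorem~\ref{thm:main} from two inequalities. Both rest on the notion of a rival, introduced in Section~\ref{sec:rivals}, and both are proved in Section~\ref{sec:analysis}.

\section{Random-Assignment MSP and the Supergreedy Algorithm}\label{sec:greedy}

Any algorithm for MSP has to keep light selections from spanning heavy elements that are still to come. The earlier work on RA-MSP~\cite{Sot13,OV13,SSZ23} does so by splitting the matroid into minors according to density. For an unknown matroid, the densities must be estimated from the sample, which in~\cite{SSZ23} takes matroid union, concentration bounds, and several rounding steps. The simplest previous route to the random-order statement that we know of is Singla's~\cite{Sin26}, as presented in~\cite[Section~2]{ABH+26}. It replays the sampled elements at random positions among the real arrivals, updates a reference set by reversible steps, and shows that this set remains uniform and independent of the processing order. That argument handles adversarial weights, but it relies on the random order of the non-sampled elements, and the improvement from $4$ to $\ee$ is considerably more involved.

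Under random assignment, it is enough to compare each arrival with a fixed sample. Write $f\succ e$ if $f$ is heavier than $e$, where the algorithm breaks ties by giving each element an independent uniform key in $[0,1]$. By symmetry, $\succ$ is a uniformly random order of $N$, independent of the sample and the arrival order, and its $i$-th element has weight $w_i$. Let $X_{\succ e}\coloneqq\{f\in X\colon f\succ e\}$, $X+e\coloneqq X\cup\{e\}$, and $X-e\coloneqq X\setminus\{e\}$. As usual, $\mspan(X)$ is the set of elements $e$ with $r(X+e)=r(X)$, where $r$ is the rank function.

\begin{algorithm}[ht]
\caption{Supergreedy with sampling probability $p\in(0,1)$}\label{alg:greedy}
Observe the sample $S$ and set $I\leftarrow\emptyset$\;
\For{each $e\in N\setminus S$, in order of arrival}{
  \lIf{$e\notin\mspan(I\cup S_{\succ e})$}{$I\leftarrow I+e$}
}
\end{algorithm}

The rule is not ours. It extends the Optimistic algorithm for uniform matroids of Babaioff, Immorlica, Kempe, and Kleinberg~\cite{BIKK07}, and Bahrani, Beyhaghi, Singla, and Weinberg~\cite{BBSW21} named it \emph{supergreedy}. For adversarial weights it is not constant-competitive~\cite{BIKK18,BBSW21}. Our contribution is its analysis under random assignment.

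\section{Outline of Our Approach}\label{sec:outline}

We compare both the algorithm and the optimum with one quantity, which does not depend on the arrival order. It measures the elements that are optimal within the sample but not in the whole matroid.

\subsection{Outclassed Elements}

By the optimality of the offline greedy algorithm~\cite{Edm71}, we may take
\begin{equation}\label{eq:opt}
\OPT=\{e\in N\colon e\notin\mspan(N_{\succ e})\}.
\end{equation}
For the analysis only, extend $\M$ by a set $D$ of \emph{dummies}, consisting of one parallel copy of each element of a fixed basis. Thus $D$ and $N$ span each other. The dummies come after all of $N$ in $\succ$, in a fixed order. Let $\Sbar\coloneqq S\cup D$, and note that $\Sbar_{\succ e}=S_{\succ e}$ for $e\in N$.

\begin{definition}[outclassed elements]
The set of \emph{outclassed} elements is
\[
L\coloneqq\bigl\{f\in\Sbar\colon f\in\mspan(N_{\succ f})\setminus\mspan(\Sbar_{\succ f})\bigr\}.
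\]
For $f\in N\cup D$, let $\mu(f)$ be the average weight of the elements of $N_{\succ f}$, or $0$ if there are none. Let $\mu(L)\coloneqq\sum_{f\in L}\mu(f)$.
\end{definition}

As an example, take a loopless matroid of rank one. The heaviest sampled element $f$ is outclassed if some element is heavier still. The algorithm then selects the first such element, and earns $\mu(f)$ on average.

\subsection{Proof Plan for Theorem~\ref{thm:main} via Outclassed Elements}

The first inequality extends this example to all matroids.

\begin{lemma}\label{lem:alg}
For every fixed sample $S$ and every fixed arrival order of $N\setminus S$, the output $I$ of Algorithm~\ref{alg:greedy} satisfies $\E[w(I)]\geq\E[\mu(L)]$.
\end{lemma}

The second one does not involve the algorithm.

\begin{lemma}\label{lem:opt}
If $S$ contains each element of $N$ independently with probability $p$, then $\E[\mu(L)]\geq p\ln(1/p)\cdot\E[w(\OPT)]$.
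\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:greedy} with $p=1/\ee$. In the random-order model, draw $m\sim\mathrm{Bin}(n,p)$ and let $S$ be the first $m$ arrivals; then $S$ contains each element independently with probability $p$. The output is independent because no selected element is spanned by the earlier ones. Each test takes at most $n$ independence queries on revealed elements. In both models, $\succ$ is independent of the sample and the arrival order, so Lemmas~\ref{lem:alg} and~\ref{lem:opt} give
\[
\E[w(I)]\geq\E[\mu(L)]\geq\tfrac{1}{\ee}\,\E[w(\OPT)].\qedhere
\]
\end{proof}

\section{Rivals and Their Properties}\label{sec:rivals}

A test of the form $e\notin\mspan(C\cup X_{\succ e})$ amounts to comparing $e$ with a single element.

\begin{definition}[rival]
Let $e\in N$, let $C\subseteq N$ with $e\notin\mspan(C)$, and let $D\subseteq X\subseteq (N\cup D)-e$. Add the elements of $X$ to $C$ one at a time, heaviest first. The \emph{rival} of $e$ with respect to $(C,X)$ is the element whose addition brings $e$ into the span.
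\end{definition}

The rival exists because $D$ spans $N$. Given $C$ and $X$, it depends on $\succ$ only through the order of $N-e$.

\begin{lemma}\label{lem:rival}
Let $f$ be the rival of $e$ with respect to $(C,X)$. Then
\begin{enumerate}
\item\label{item:beat} $e\succ f$ if and only if $e\notin\mspan(C\cup X_{\succ e})$;
\item\label{item:exchange} $f$ is the unique $g\in X$ with $g\in\mspan(C\cup X_{\succ g}+e)\setminus\mspan(C\cup X_{\succ g})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $C\cup X_{\succ e}$ spans $e$ exactly when $f\in X_{\succ e}$, which is~\ref{item:beat}. For~\ref{item:exchange}, let $g\in X$ and $Y\coloneqq C\cup X_{\succ g}$. By definition, $g=f$ if and only if $e\in\mspan(Y+g)\setminus\mspan(Y)$. This condition says that $r(Y+e)=r(Y+g)=r(Y+e+g)=r(Y)+1$, so it is symmetric in $e$ and $g$.
\end{proof}

The next lemma is our only use of the uniformity of the assignment. It lets us trade the weight of an element for the $\mu$-value of a rival that it beats.

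\begin{lemma}\label{lem:average}
Fix $e\in N$ and $f\in(N\cup D)-e$. Conditioned on any order of $N-e$ under $\succ$,
\[
\E\bigl[w(e)\,\ind{e\succ f}\bigr]=\E\bigl[\mu(f)\,\ind{e\succ f}\bigr].
\]
\end{lemma}

\begin{proof}
Say $k-1$ elements of $N-e$ are heavier than $f$. The position of $e$ in $\succ$ is uniform on $\{1,\dots,n\}$, and $e\succ f$ exactly when this position is at most $k$. In that case $N_{\succ f}$ carries the weights $w_1,\dots,w_k$. Hence both sides equal $(w_1+\dots+w_k)/n$.
\end{proof}

\section{The Two Inequalities and Their Proofs}\label{sec:analysis}

\subsection{Proof of Lemma~\ref{lem:alg}}

Let $I_e$ be the set selected before $e\in N\setminus S$ arrives. If $e\notin\mspan(I_e)$, let $g_e$ be the rival of $e$ with respect to $(I_e,\Sbar)$. By Lemma~\ref{lem:rival}\ref{item:beat}, $e$ is selected exactly when $g_e$ is defined and $e\succ g_e$. Before $e$ arrives, the algorithm only compares elements of $N-e$, so their order under $\succ$ determines $I_e$ and $g_e$. Applying Lemma~\ref{lem:average} and summing over $e$ gives
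\[
\E[w(I)]=\E\Bigl[\sum_{e\in I}\mu(g_e)\Bigr].
\]
As $\mu\geq 0$, it remains to show that every $f\in L$ equals $g_e$ for some $e\in I$.

Each $e\in N_{\succ f}$ was sampled, or selected, or rejected for lying in $\mspan(I_e\cup S_{\succ e})$. In all three cases, $e\in\mspan(I\cup\Sbar_{\succ f})$. Since $f$ is outclassed, it follows that $f$ is spanned by $I\cup\Sbar_{\succ f}$ but not by $\Sbar_{\succ f}$. Add the elements of $I$ to $\Sbar_{\succ f}$ in order of selection, and let $e$ be the one that brings $f$ into the span. Then
\[
f\in\mspan(I_e\cup\Sbar_{\succ f}+e)\setminus\mspan(I_e\cup\Sbar_{\succ f}),
\]
so $f=g_e$ by Lemma~\ref{lem:rival}\ref{item:exchange}.\qed

\subsection{Proof of Lemma~\ref{lem:opt}}

We insert the elements in a fictitious random order and record when a sampled element is pushed out of the current optimum. This experiment is the one behind the Virtual algorithm of~\cite{BIKK07}, and the factor $p/t_e$ below comes from the classical secretary analysis~\cite{Dyn63} in its continuous-time form~\cite{Bru84}.

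Generate the sample as $S=\{e\in N\colon t_e\leq p\}$, where the \emph{times} $t_e$ are uniform in $[0,1]$ and independent of each other and of $\succ$. Almost surely they are positive and distinct. Dummies get time $0$. For each non-loop $e\in N$, let $X_e\subseteq N\cup D$ consist of the elements with time less than $t_e$, and let $f_e$ be the rival of $e$ with respect to $(\emptyset,X_e)$.

Suppose that $t_e>p$, $e\succ f_e$, and $f_e\in\Sbar$. By Lemma~\ref{lem:rival}\ref{item:exchange}, the elements heavier than $f_e$ with time less than $t_e$ do not span $f_e$, whereas those with time at most $t_e$ do. The former include $\Sbar_{\succ f_e}$ and the latter lie in $\mspan(N_{\succ f_e})$, so $f_e\in L$. Moreover, $t_e$ is the first time at which $f_e$ is spanned by heavier elements, so distinct such elements $e$ have distinct rivals. Summing over the non-loops $e\in N$, we get the first line of
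\begin{align}
\E[\mu(L)]
&\geq\sum_e\E\Bigl[\ind{t_e>p}\,\ind{f_e\in\Sbar}\cdot\mu(f_e)\,\ind{e\succ f_e}\Bigr]\notag\\
&\geq\sum_e\E\Bigl[\ind{t_e>p}\,\frac{p}{t_e}\cdot\mu(f_e)\,\ind{e\succ f_e}\Bigr]\label{eq:sampled}\\
&=\sum_e\E\Bigl[\ind{t_e>p}\,\frac{p}{t_e}\cdot w(e)\,\ind{e\succ f_e}\Bigr]\label{eq:trade}\\
&\geq\sum_e\E\Bigl[\ind{t_e>p}\,\frac{p}{t_e}\cdot w(e)\,\ind{e\in\OPT}\Bigr].\label{eq:optimal}
\end{align}
For~\eqref{eq:sampled}, condition on $\succ$, on the value $t_e>p$, and on the set $X_e$. This fixes $f_e$, whose time is then uniform in $[0,t_e)$, or $0$ if it is a dummy. So $f_e\in\Sbar$ with probability at least $p/t_e$. For~\eqref{eq:trade}, condition on all times and on the order of $N-e$ under $\succ$, which again fixes $f_e$, and apply Lemma~\ref{lem:average}. For~\eqref{eq:optimal}, note that $e\in\OPT$ implies $e\succ f_e$ by~\eqref{eq:opt} and Lemma~\ref{lem:rival}\ref{item:beat}.

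Finally, the times are independent of $\succ$ and $\OPT$ contains no loop, so the last sum equals
\[
\int_p^1\frac{p}{t}\,dt\cdot\E[w(\OPT)]=p\ln(1/p)\cdot\E[w(\OPT)].
\]
This proves Lemma~\ref{lem:opt} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
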